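\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\pred}{\widehat{y}}

\title{\bf On Martingale Type and the Doubling Trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rakhlin and Sridharan related the martingale type of a class of real-valued functions to the growth of sequential Rademacher complexity. We give a short, self-contained proof of their theorem. It rests on one deterministic inequality, obtained by sorting the rounds of a prediction game by scale and applying the doubling trick within each scale. The growth hypothesis must be placed on the class of differences $g(z)-g(z')$, which is the class used in the original proof; we show that the theorem is false if it is placed on the class itself. The same inequality gives their tail bound for uniform variation with the optimal logarithmic factor. We also answer two of their open questions.
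\end{abstract}

\section{Introduction}

Suppose that in some Banach space every martingale with $n$ increments of norm at most one has $L_2$ norm $O(n^{1/r})$, where $r\in(1,2]$. Pisier \cite{Pisier75} showed that the space then has martingale type $p$ for every $p<r$. A bound that sees only the number of increments and their largest size thus improves to one that sees each increment. Rakhlin and Sridharan \cite[Theorem 5]{RS15} carried this principle over to suprema of martingales indexed by an arbitrary class of functions. Their theorem is the subject of this paper.

The proofs of such results that we know of have two stages. The first groups the increments by dyadic size and bounds the martingale by the \emph{worst-case} value of its $p$-variation. This is Pisier's Sublemma 3.1; see also Wenzel \cite{Wenzel95} for operators, and \cite{SST11} for an extension of Pisier's result to pairs of norms. The second stage extrapolates from the worst-case variation to the \emph{expected} variation. In \cite{RS15} it combines a stopping argument, Doob's inequality, concatenation of independent copies, and the reverse H\"older principle originating in \cite{Burkholder64}. The endpoint $p=r$ is handled there by a separate argument, which passes through the minimax theorem and tail bounds.

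We show that the second stage is unnecessary, because the first can be carried out on each sample path. The computation is brief enough to preview. The growth hypothesis provides a prediction strategy with regret $C\delta m^{1/r}$ on at most $m$ rounds of size at most $\delta$. Cut the rounds of size about $2^k$ into blocks of lengths $1,2,4,\ldots$, and start a new copy of the strategy on each block. If $N_k$ rounds have size about $2^k$, the total regret is of order
\[
\sum_k 2^kN_k^{1/r}.
\]
A geometric series bounds this sum by a multiple of the $\ell_p$ norm of the sizes, for every $p<r$. Taking expectations gives martingale type $p$.

The ingredients are borrowed. Grouping by size is Pisier's idea. The fixed-horizon strategy is the usual one built from the value of the game \cite{RSS12}. The doubling trick is standard in online learning \cite{CBL06}, and cutting a martingale whenever a predictable control doubles is also the idea behind atomic decompositions \cite{Weisz94}. Sequential symmetrization comes from \cite{RST15}, and the use of regret inequalities to prove martingale bounds is the theme of \cite{RS15}. Our contribution is to combine them so that nothing is left to extrapolate. No result from these works is assumed.

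One point in the statement needs care. Theorem 5 of \cite{RS15} does not name the class whose complexity is assumed to grow as $n^{1/r}$. The text preceding it selects the class of differences $g(z)-g(z')$ and asserts that the original class could be used equally well. That assertion is incorrect. We prove both parts of the theorem for the class of differences. For the original class, the converse part remains true and the direct part is false; we give a counterexample and a substitute.

Section~\ref{sec:type} contains the definitions and the theorem. Sections~\ref{sec:regret} and \ref{sec:sym} contain its entire proof. Section~\ref{sec:tails} treats tail bounds and two questions from \cite{RS15}. The supplementary results are proved in the Appendix.

\section{Martingale type for a general class of functions}
\label{sec:type}

Let $\epsilon_1,\epsilon_2,\ldots$ be independent uniform signs. An $\X$-valued \emph{tree} of depth $n$ is a sequence $\x=(\x_1,\ldots,\x_n)$ in which $\x_t\in\X$ is a function of $\epsilon_1,\ldots,\epsilon_{t-1}$. For a nonempty class $\cH\subseteq\reals^\X$, write
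\[
\Rad_n(\cH;\x)=\E\left|\sup_{f\in\cH}\sum_{t=1}^n\epsilon_tf(\x_t)\right|,\qquad \|x\|_\cH=\sup_{f\in\cH}|f(x)|.
\]

\begin{definition}[\cite{RS15}]
Let $r\in(1,2]$. The class $\cH$ has \emph{$n^{1/r}$ growth} with constant $C>0$ if
$\Rad_n(\cH;\x)\le Cn^{1/r}\max_{t,\epsilon}\|\x_t(\epsilon)\|_\cH$ for every $n$ and every tree $\x$ of depth $n$.
\end{definition}

Now fix a nonempty class $\G$ of measurable functions on a space $\cZ$. Its \emph{difference class} $\F$, defined on $\cZ\times\cZ$, and the envelope $\rho$ of $\F$ are
\[
\F=\{f_g:g\in\G\},\qquad f_g(z,z')=g(z)-g(z'),\qquad \rho(z,z')=\sup_{g\in\G}|g(z)-g(z')|.
\]
For a $\cZ$-valued process $Z_1,\ldots,Z_n$, let $P_t$ and $\E_{t-1}$ be the conditional law of $Z_t$ and the conditional expectation given $Z_1,\ldots,Z_{t-1}$. Put
\[
M=\sup_{g\in\G}\sum_{t=1}^n\big(g(Z_t)-\E_{t-1}g(Z_t)\big),\qquad
\Var_p=\sum_{t=1}^n\int\rho(Z_t,z')^p\,P_t(dz').
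\]

\begin{definition}[\cite{RS15}]
Let $p\in[1,2]$. The class $\G$ has \emph{martingale type $p$} with constant $K$ if $\E M\le K\,\E\Var_p^{1/p}$ for every $n$ and every process.
\end{definition}

As these definitions presuppose, conditional laws and expectations are assumed to exist, and envelopes to be measurable. Expectations and tail probabilities of $M$ are understood as suprema over finite subclasses of $\G$. For countable classes, and for processes with finitely many values, this is their ordinary meaning.

Given $C$, $r$ and $n$, define
\begin{equation}\label{eq:kappa}
\kappa_p=\frac{16\,Cr}{r-p}\quad\text{for }1\le p<r,\qquad\qquad \kappa_r=12\,C\,(\log_24n)^{1-1/r}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\G\subseteq\reals^\cZ$ be any class and $\F$ its difference class.
\begin{enumerate}
\item If $\F$ has $n^{1/r}$ growth with constant $C$, then $\E M\le\kappa_p\,\E\Var_p^{1/p}$ for all $p\in[1,r]$. In particular, $\G$ has martingale type $p$ for every $p\in[1,r)$.
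\item If $\G$ has martingale type $p\in(1,2]$, then both $\F$ and $\G$ have $n^{1/p}$ growth.
\end{enumerate}
\end{theorem}

For linear functionals on a vector space, $f_g(z,z')=g(z-z')$, so growth of $\F$ and growth of $\G$ are the same condition. In general they differ. The triangle inequality bounds the complexity of $\F$ in terms of $\|z\|_\G$ and $\|z'\|_\G$, whereas growth of $\F$ requires a bound in terms of $\rho(z,z')$, which may be far smaller.

\begin{proposition}\label{prop:which}
There is a class $\G$ that has $n^{1/2}$ growth but has martingale type $p$ for no $p>1$. However, if $\G$ has $n^{1/r}$ growth with constant $C$, then the inequality in part 1 of Theorem~\ref{thm:main} holds with $2C$ in place of $C$ and with $\|z\|_\G+\|z'\|_\G$ in place of $\rho(z,z')$.
\end{proposition}

\section{A deterministic regret inequality}
\label{sec:regret}

In round $t$ of the prediction game, a point $x_t\in\X$ is revealed, a number $\pred_t$ is chosen as a function of $x_1,\ldots,x_t$ and $y_1,\ldots,y_{t-1}$, and then a sign $y_t\in\{\pm1\}$ is revealed.

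\begin{lemma}\label{lem:regret}
Let $\cH\subseteq\reals^\X$, $r\in(1,2]$ and $C>0$, and let $w:\X\to[0,\infty]$ satisfy $|f|\le w$ for all $f\in\cH$. Suppose that for every $m$ and every tree $\x$ of depth $m$,
\begin{equation}\label{eq:hyp}
\E\sup_{f\in\cH}\sum_{t=1}^m\epsilon_tf(\x_t)\le Cm^{1/r}\max_{t,\epsilon}w(\x_t(\epsilon)).
\end{equation}
Then there is a strategy with $|\pred_t|\le w(x_t)$ such that, for all $n$, all $(x_t,y_t)_{t=1}^n$ and all $p\in[1,r]$,
\begin{equation}\label{eq:regret}
\sup_{f\in\cH}\sum_{t=1}^ny_tf(x_t)\le\sum_{t=1}^ny_t\pred_t+\kappa_p\Big(\sum_{t=1}^nw(x_t)^p\Big)^{1/p}.
\end{equation}
If $\cH$ is finite, and $w$ and the members of $\cH$ are measurable, then each $\pred_t$ is measurable.
\end{lemma}

\begin{proof}
\emph{One block.} Suppose first that there are $\ell\le m$ rounds, all with $w(x_t)\le\delta$, and that $m$ and $\delta$ are known. For a bounded vector $S=(S_f)_{f\in\cH}$ and $i\ge0$, let
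\[
U_i(S)=\sup_\x\,\E\sup_{f\in\cH}\Big(S_f+\sum_{t=1}^i\epsilon_tf(\x_t)\Big),
\]
where $\x$ ranges over trees of depth $i$ with $w\le\delta$ at every node. The function $U_i$ is $1$-Lipschitz for the supremum norm, and $U_i(S)\ge\sup_fS_f$ by Jensen's inequality. Write $d_t=(f(x_t))_{f\in\cH}$ and $S_t=\sum_{s\le t}y_sd_s$, and predict
\[
\pred_t=\tfrac12\big[U_{m-t}(S_{t-1}+d_t)-U_{m-t}(S_{t-1}-d_t)\big].
\]
The Lipschitz property gives $|\pred_t|\le w(x_t)$, as well as measurability when $\cH$ is finite. For either value of $y_t$,
\[
U_{m-t}(S_t)-y_t\pred_t=\tfrac12\big[U_{m-t}(S_{t-1}+d_t)+U_{m-t}(S_{t-1}-d_t)\big]\le U_{m-t+1}(S_{t-1}),
\]
since any two trees of depth $m-t$ can be joined under the root $x_t$. Telescoping and using \eqref{eq:hyp},
\begin{equation}\label{eq:block}
\sup_{f\in\cH}\sum_{t=1}^\ell y_tf(x_t)-\sum_{t=1}^\ell y_t\pred_t\le U_{m-\ell}(S_\ell)-\sum_{t=1}^\ell y_t\pred_t\le U_m(0)\le C\delta m^{1/r}.
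\end{equation}

\emph{Sorting the rounds.} If $w(x_t)$ is $0$ or $\infty$, predict $0$. In the first case the round contributes nothing, and in the second \eqref{eq:regret} is trivial. Otherwise the round has \emph{level} $k\in\mathbb Z$, where $2^{k-1}<w(x_t)\le2^k$. Assign the $i$-th round of level $k$ to the block $(k,j)$ with $2^j\le i<2^{j+1}$. This assignment is known once $x_t$ is revealed. On block $(k,j)$, run a separate copy of the strategy above with $\delta=2^k$ and $m=2^j$.

Let $N_k$ be the number of rounds of level $k$ among the first $n$. Block $(k,j)$ is used only if $2^j\le N_k$. A supremum of a sum is at most the sum of the suprema, so adding \eqref{eq:block} over the blocks gives
\begin{equation}\label{eq:levels}
\sup_{f\in\cH}\sum_{t=1}^ny_tf(x_t)-\sum_{t=1}^ny_t\pred_t\le C\sum_k2^k\sum_{j\ge0:\,2^j\le N_k}2^{j/r}\le4C\sum_k2^kN_k^{1/r}.
\end{equation}
Here, and again below, we use $\sum_{i\ge0}2^{-\theta i}\le2/\theta$ for $0<\theta\le1$.

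\emph{Summing the levels.} Let $V=(\sum_tw(x_t)^p)^{1/p}$, which we may assume positive. Then $\sum_k2^{kp}N_k\le(2V)^p$, so only levels with $2^k\le2V$ occur. If $p<r$, then
\[
\sum_k2^kN_k^{1/r}\le\sum_{2^k\le2V}2^k\Big(\frac{2V}{2^k}\Big)^{p/r}=2V\sum_{2^k\le2V}\Big(\frac{2^k}{2V}\Big)^{1-p/r}\le\frac{4rV}{r-p}.
\]
If $p=r$, the levels with $2^k\le V/n$ contribute at most $(V/n)\sum_kN_k\le V$. At most $\log_24n$ other levels occur, and by H\"older's inequality they contribute at most $2V(\log_24n)^{1-1/r}$. In both cases \eqref{eq:levels} yields \eqref{eq:regret}.
\end{proof}

\section{Symmetrization and the proof of Theorem~\ref{thm:main}}
\label{sec:sym}

\begin{proof}[Proof of part 1]
We realize the process together with a decoupled tangent sequence (see \cite{dlPG99}). Given everything drawn before time $t$, draw a pair $x_t$ from $P_t\otimes P_t$ and an independent uniform sign $\epsilon_t$. Let $(Z_t,Z_t')$ be the pair $x_t$ if $\epsilon_t=1$, and the reversed pair otherwise. Then $(Z_t,Z_t')$ also has conditional law $P_t\otimes P_t$. Hence $(Z_t)$ has the prescribed law and, since $P_t$ depends only on $Z_1,\ldots,Z_{t-1}$, the law of $Z_t'$ given all of $Z_1,\ldots,Z_n$ is $P_t$. Moreover,
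\[
g(Z_t)-g(Z_t')=\epsilon_tf_g(x_t),\qquad \rho(Z_t,Z_t')=\rho(x_t).
\]

It suffices to bound $M$ with the supremum restricted to a finite subclass $\G_0$, keeping the envelope $\rho$ of the whole class. Growth of $\F$ gives \eqref{eq:hyp} for $\cH=\{f_g:g\in\G_0\}$ and $w=\rho$. Apply Lemma~\ref{lem:regret} with $y_t=\epsilon_t$, and let $\E'$ denote expectation given $Z_1,\ldots,Z_n$. Using Jensen's inequality in the first and last steps,
\begin{equation}\label{eq:sym}
M\le\E'\max_{g\in\G_0}\sum_{t=1}^n\epsilon_tf_g(x_t)
\le\E'\sum_{t=1}^n\epsilon_t\pred_t+\kappa_p\,\E'\Big(\sum_{t=1}^n\rho(x_t)^p\Big)^{1/p}
\le\E'\sum_{t=1}^n\epsilon_t\pred_t+\kappa_p\Var_p^{1/p}.
\end{equation}
We may assume $\E(\sum_t\rho(x_t)^p)^{1/p}<\infty$, since otherwise $\E\Var_p^{1/p}=\infty$. Each $\pred_t$ is then integrable and independent of $\epsilon_t$, so $\E\epsilon_t\pred_t=0$. Take expectations in \eqref{eq:sym}.
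\end{proof}

\begin{proof}[Proof of part 2]
As in \cite{RS15,RST15}, we test the type inequality on a process with two-point conditional laws. Let $K$ be the type constant. Let $\x=(\z,\z')$ be a tree of depth $n$ with $\delta=\max_{t,\epsilon}\rho(\x_t(\epsilon))<\infty$, and let $T=\sup_{f\in\F}\sum_t\epsilon_tf(\x_t)$.

To bound $\E T$, we may assume that the two subtrees below each node with $\rho=0$ are identical. Indeed, such a node adds nothing to the sum. Working upward from the leaves, replace both of its subtrees by the one giving the larger conditional expectation of $T$. This neither decreases $\E T$ nor increases $\delta$.

Set $Z_t=\z_t$ if $\epsilon_t=1$, and $Z_t=\z_t'$ otherwise. At each node, either $Z_t$ reveals $\epsilon_t$ or the subtree entered does not depend on $\epsilon_t$. Thus $Z_1,\ldots,Z_{t-1}$ determine $\x_t$, and $P_t$ is uniform on $\{\z_t,\z_t'\}$. It follows that $M=T/2$ and $\Var_p\le n\delta^p$, whence $\E T\le2Kn^{1/p}\delta$.

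For the original tree, fix $f_0\in\F$ and let $T_0=\sum_t\epsilon_tf_0(\x_t)\le T$. We have $|T|\le T-T_0+|T_0|$, $\E T_0=0$ and $\E|T_0|\le\sqrt n\,\delta$. Therefore $\Rad_n(\F;\x)\le(2K+1)n^{1/p}\delta$.

Finally, for a $\cZ$-valued tree $\z$, the root $\z_1$ is constant and $g(\z_t)=f_g(\z_t,\z_1)+g(\z_1)$. Hence
\[
\Rad_n(\G;\z)\le\Rad_n\big(\F;(\z_t,\z_1)_{t\le n}\big)+\sqrt n\,\|\z_1\|_\G\le(4K+3)\,n^{1/p}\max_{t,\epsilon}\|\z_t(\epsilon)\|_\G.\qedhere
\]
\end{proof}

\section{Uniform variation and tail bounds}
\label{sec:tails}

Inequality \eqref{eq:sym} compares $M$ with a single real-valued martingale. Exponentiating it, instead of averaging it, gives a tail bound.

\begin{theorem}\label{thm:tail}
Let $\G\subseteq[-1,1]^\cZ$, and suppose that its difference class has $n^{1/r}$ growth with constant $C$. For $n\ge2$, $p\in[1,r]$ and $u>0$, with probability at least $1-e\log(n)\exp(-2u^2)$,
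\[
M\le\kappa_p\Var_p^{1/p}+5u\sqrt{\Var_2+1}.
\]
\end{theorem}

The case $p=r$ is Theorem 17 of \cite{RS15}, with the hypothesis again placed on the difference class. The factor $\log n$ there is lowered to order $(\log n)^{1-1/r}$, and the additive remainder disappears. Wenzel \cite{Wenzel95} obtained a factor $1+\log n$ in the analogous endpoint inequality for operators.

The first open question of \cite[Section 9]{RS15} asks whether the variation in the definition of type can be centered at the conditional mean. It can. Let $\xi_t=\sup_{g\in\G}|g(Z_t)-\E_{t-1}g(Z_t)|^p$.

\begin{proposition}\label{prop:centered}
Theorem~\ref{thm:main} remains true, with $3\kappa_p$ in place of $\kappa_p$, if $\Var_p$ is replaced by $\sum_t\xi_t$ both there and in the definition of martingale type.
\end{proposition}

The second question asks whether $n^{1/r}$ growth implies martingale type $r$ itself. It does not, and the logarithmic factor in \eqref{eq:kappa} has the right order.

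\begin{proposition}\label{prop:sharp}
For each $r\in(1,2]$ there is a class $\G\subseteq[-1,1]^\cZ$ whose difference class has $n^{1/r}$ growth with constant $4$, and for which, for infinitely many $n$, some process satisfies
\[
\E M\ge\tfrac15(\log_24n)^{1-1/r}\,\E\Var_r^{1/r}>0.
\]
\end{proposition}

\section{Some open questions}

\begin{enumerate}
\item Our blocks are chosen from the envelope, so they cannot depend on the individual function $g$. Is there a comparable argument for the per-function bounds of \cite[Theorem 18]{RS15}, or for the mixed bounds sought in the third question of that paper? We have not addressed either.
\item Which nonlinear classes with $n^{1/r}$ growth of the difference class do have martingale type $r$? The example in Proposition~\ref{prop:sharp} fails because it can be maximized separately at every scale.
\end{enumerate}

\appendix
\section{Proofs}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:which}}]
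Let $\cZ$ be a disjoint union of sets $I_1,I_2,\ldots$ with $|I_m|=m$. Let $\G$ consist of all functions $1+h$, where $h$ takes values $\pm m^{-1/2}$ on a single $I_m$, with arbitrary signs, and vanishes elsewhere. Each $h$ is a unit vector of $\ell_2(\cZ)$. Writing $e_z$ for the coordinate vectors, orthogonality of martingale increments gives
\[
\Rad_n(\G;\z)\le\E\Big|\sum_t\epsilon_t\Big|+\E\Big\|\sum_t\epsilon_te_{\z_t}\Big\|_2\le2\sqrt n.
\]
Since $\|z\|_\G\ge1$ for all $z$, the class has $n^{1/2}$ growth with constant $2$.

Split $I_{2n}$ into $n$ pairs, and let the $Z_t$ be independent with $Z_t$ uniform on the $t$-th pair. On every sample path,
\[
M=n(2n)^{-1/2},\qquad \Var_p^{1/p}\le2n^{1/p}(2n)^{-1/2}.
\]
The ratio is at least $n^{1-1/p}/2$, which is unbounded for every $p>1$. The class $\G/2$ likewise shows that Theorem~\ref{thm:tail} fails if growth is assumed only for the original class: there $M=\sqrt{n/8}$ and $\Var_2=1/4$.

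For the positive statement, let $w(z,z')=\|z\|_\G+\|z'\|_\G$. This function is symmetric and dominates $\F$. For a tree $(\z,\z')$ of depth $m$, split $\sum_t\epsilon_tf_g(\z_t,\z_t')$ into $\sum_t\epsilon_tg(\z_t)$ and $\sum_t(-\epsilon_t)g(\z_t')$. Growth of $\G$, applied to $\z$ and to the reflected tree $\epsilon\mapsto\z'(-\epsilon)$, bounds the expected supremum of each part by $Cm^{1/r}\max_{t,\epsilon}w(\z_t,\z_t')$. So \eqref{eq:hyp} holds with constant $2C$, and the proof of part 1 of Theorem~\ref{thm:main} applies with $w$ in place of $\rho$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:tail}}]
We remove the tangent sample by convexity, in the manner of Panchenko \cite{Panchenko03} and \cite{RS15}. Restrict to a finite subclass as before, and put $Y=M-\kappa_p\Var_p^{1/p}$. We have $\E'\sum_t\pred_t^2\le\Var_2$. For $\lambda>0$, inequality \eqref{eq:sym} and Jensen's inequality therefore give
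\[
\E\exp\Big(\lambda Y-\frac{\lambda^2}2\Var_2\Big)\le\E\exp\sum_{t=1}^n\Big(\lambda\epsilon_t\pred_t-\frac{\lambda^2}2\pred_t^2\Big)\le1.
\]
The last step follows by successive conditioning from $\cosh a\le e^{a^2/2}$. By Markov's inequality with $\lambda=2u4^{-j}$, outside an event of probability at most $\exp(-2u^2)$,
\[
Y\le u4^{-j}\Var_2+u4^j.
\]
Take a union bound over the integers $1\le j\le1+\log_{16}(4n+1)$. For $n\ge2$ there are at most $e\log n$ of them. Since $\sigma=\sqrt{\Var_2+1}$ lies in $[1,\sqrt{4n+1}]$, one of them satisfies $4^{j-1}\le\sigma<4^j$, and it gives $Y\le5u\sigma$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:centered}}]
Jensen's inequality gives $\sum_t\xi_t\le\Var_p$. The centered form of type thus implies the original one, and part 2 carries over.

For part 1, use the construction of Section~\ref{sec:sym}. Put $\xi_t'=\sup_g|g(Z_t')-\E_{t-1}g(Z_t)|^p$, $A_t=\sum_{s\le t}\xi_s$, $A_t'=\sum_{s\le t}\xi_s'$ and $\phi(a)=a^{1/p}$. We may assume $\E\phi(A_n)<\infty$. The comparison $\E\phi(A_n')\le2\,\E\phi(A_n)$ is of a classical kind for tangent sequences \cite{Hitczenko88}, and we include its proof. Build up $A_n+A_n'$ by adding $\xi_1,\xi_1',\xi_2,\xi_2',\ldots$ in turn. Both $\xi_t$ and $\xi_t'$ are added to a total of at least $A_{t-1}$, so concavity gives
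\[
\phi(A_n')\le\phi(A_n+A_n')\le\sum_t\big[\phi(A_{t-1}+\xi_t)-\phi(A_{t-1})\big]+\sum_t\big[\phi(A_{t-1}+\xi_t')-\phi(A_{t-1})\big].
\]
The first sum is $\phi(A_n)$. The second has the same expectation, because $\xi_t$ and $\xi_t'$ have the same law given $Z_1,\ldots,Z_{t-1}$. This proves the comparison.

Now $\rho(x_t)\le\phi(\xi_t)+\phi(\xi_t')$, so Minkowski's inequality gives
\[
\E\Big(\sum_t\rho(x_t)^p\Big)^{1/p}\le\E\phi(A_n)+\E\phi(A_n')\le3\,\E\phi(A_n).
\]
Take expectations in the first two inequalities of \eqref{eq:sym} to obtain $\E M\le3\kappa_p\,\E\phi(A_n)$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:sharp}}]
Let $\cZ=\{0\}\cup\{(k,i):k,i\ge1\}$. Let $\G$ consist of the functions with $g(0)=0$ and $g(k,i)=2^{-k}h_k(i)$, where $h_1,h_2,\ldots$ are arbitrary elements of the unit ball of $\ell_{r/(r-1)}$. Then $\|(k,i)\|_\G=2^{-k}$. Functions supported at one point show that $\rho(z,z')\ge\max\{\|z\|_\G,\|z'\|_\G\}$ whenever $z\ne z'$.

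Consider a tree $(\z,\z')$ of depth $n$ with $\rho\le\delta$ at all nodes. Replacing each label of the form $(z,z)$ by $(0,0)$ changes no value of any $f_g$. Afterwards only points $(k,i)$ with $2^{-k}\le\delta$ occur, apart from $0$. Let $S_{k,i}=\sum_t\epsilon_t\mathbf 1\{\z_t=(k,i)\}$. These are integers, so $\E\sum_i|S_{k,i}|^r\le\E\sum_iS_{k,i}^2\le n$. By duality and Jensen's inequality,
\[
\E\sup_{g\in\G}\sum_t\epsilon_tg(\z_t)=\sum_{2^{-k}\le\delta}2^{-k}\,\E\Big(\sum_i|S_{k,i}|^r\Big)^{1/r}\le2\delta n^{1/r}.
\]
The same bound holds for $\z'$. Since $\G=-\G$ and $0\in\G$, the difference class has $n^{1/r}$ growth with constant $4$.

Fix $m\ge1$ and let $n_k=\lceil2^{kr}\rceil$. For each $k\le m$ and $i\le n_k$, take one independent round in which $Z_t$ is uniform on $\{0,(k,i)\}$. On every sample path,
\[
M=\frac12\sum_{k\le m}2^{-k}n_k^{1/r}\ge\frac m2,\qquad \Var_r=\frac12\sum_{k\le m}2^{-kr}n_k\le m.
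\]
The number of rounds satisfies $2^m\le n\le4^{m+1}$, so $\log_24n\le6m$. Hence $M/\Var_r^{1/r}\ge\frac12m^{1-1/r}\ge\frac15(\log_24n)^{1-1/r}$.
\end{proof}

\end{document}
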